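# Exact Landau Damping and Absence of a Fractional Exponent in the Self-Consistent Kink Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical dynamics of the self-consistent kink gas that describes the extended Hubbard model and the Ising-anisotropic Kondo lattice in extended dynamical mean field theory. The analysis is rigorous and needs no small parameter. We prove that a zero-temperature critical solution exists whenever the impurity is screened in the absence of intersite interactions. In every paramagnetic solution, critical or not, the damping is linear in frequency and has its bare coefficient. For two-dimensional fluctuations the local susceptibility diverges logarithmically, but the exponent of the locally critical point is exactly $\alpha=1$. The values $0.72$ and $0.83$ obtained numerically for this model are therefore not asymptotic.

---

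Heavy fermion metals near an ordering transition are a standard testing ground for the competition between local and intersite correlations. In the conventional theory [1], the order parameter relaxes through Landau damping, which is linear in frequency. Neutron scattering in CeCu$_{6-x}$Au$_x$ shows instead a damping $\omega^\alpha$ with $\alpha\approx0.75$ [2]. Can the feedback of intersite fluctuations on a Kondo-screened Ising variable generate such a fractional power?

A framework for this question was introduced by Si and Smith [3] and is now called extended dynamical mean field theory [4]. They reduced the spinless extended Hubbard model to a gas of kinks with a self-consistent interaction, and argued that intersite interactions destroy the Fermi liquid. They left the nature of the transition open. For a semicircular spectrum of intersite couplings, the equations are those of a metallic spin glass, where Landau theory, large-$N$ methods and simulations give linear damping [5]. For a two-dimensional spectrum, Si, Rabello, Ingersent and Smith proposed a locally critical point with an anomalous exponent [6]. Quantum Monte Carlo gave $\alpha=0.72$ [7] and the numerical renormalization group gave $\alpha\approx0.83$ [8], with compatible results for a fermionic bath [9]. Pankov *et al.* found $\alpha=1$ through order $1/N$ in an $N$-component version [10]. Grempel and Si argued that this reflects a pinning of critical amplitudes which does not hold at the physical value $N=1$ [7]. A fractional exponent remains the conclusion of a recent review [11].

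Here we settle the question at $N=1$, for arbitrary fugacity and stiffness of the kinks. We give the bath a mass, lower the mass continuously to zero, and control the resulting flow of the self-energy with Ising correlation inequalities. The outcome extends the Shiba relation [12], which concerns an impurity with finite susceptibility, uniformly up to a critical point where that susceptibility diverges. The use of correlation inequalities for the spin-boson model goes back to Ref. [13]. A flow in the interaction range, similar in spirit to ours, has been used for long-range percolation [14].

We write the kink gas in terms of $\sigma=\pm1$, which stands for $2n_d-1$ or for twice the local spin. The unit of energy is the kink fugacity per unit time, so the free process $\sigma_\tau$ is stationary and flips at rate one. A *kernel* is an even, nonnegative, integrable function $K(\tau)$. It gives a history the weight

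$$\exp\Big[\tfrac12\int_{-L}^{L}\!\int_{-L}^{L}K(\tau-\tau')\,\sigma_\tau\sigma_{\tau'}\,d\tau\,d\tau'\Big].\tag{1}$$

The zero-temperature correlation function is $G[K](\tau)=\lim_{L\to\infty}\langle\sigma_0\sigma_\tau\rangle$, and the static susceptibility is $X[K]=\int G\,d\tau$. Hats denote Fourier transforms, $\omega$ is a Matsubara frequency, and $\|\cdot\|$ is the $L^1$ norm in time.

We call $K$ a *bath* if

$$\hat K(\omega)=\int\frac{E^2}{E^2+\omega^2}\,\mu(dE)\tag{2}$$

with a finite positive measure $\mu$ on $(0,\infty)$. For a bath, as shown below, $G$ and the local susceptibility $\chi$ have the form

$$G(\tau)=\int e^{-E|\tau|}\,p(dE),\qquad \chi(\omega)=\int\frac{2E}{E^2+\omega^2}\,p(dE),\tag{3}$$

where $p$ is a probability measure.

In the lattice problem $K=K_c+J$. The conduction electrons supply the ohmic bath $K_c$, which we hold fixed as in Refs. [7,8]. We assume only that

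$$\gamma(\omega)\equiv\hat K_c(0)-\hat K_c(\omega)\simeq\gamma_0|\omega|\quad(\omega\to0),\qquad\gamma_0>0 .\tag{4}$$

In terms of the stiffness constant $\epsilon$ of Ref. [3], $K_c\simeq\epsilon/2\tau^2$ and $\gamma_0=\pi\epsilon/2$.

The bath $J$ is self-consistent. Let the intersite interaction $v_{\mathbf q}$ have mean zero and minimum $v_{\mathbf Q}=-v$, and let $\rho$ be the distribution of $x_{\mathbf q}=1+v_{\mathbf q}/v$. Thus $\rho$ is a compactly supported probability measure on $[0,\infty)$ with mean one. The lattice susceptibility is $\chi(\mathbf q,\omega)=1/[M(\omega)+v_{\mathbf q}]$, and the self-consistency equations are

$$M=\hat J+\frac1\chi\equiv v(1+u),\qquad \chi=\frac{F(u)}v,\qquad F(u)=\int\frac{\rho(dx)}{u+x}.\tag{5}$$

We assume that for some constant $A$

$$\rho([0,x])\le Ax\quad\text{for all }x>0.\tag{6}$$

This covers the Bethe lattice and three-dimensional fluctuations, where the density of $\rho$ has a square-root edge. It also covers two-dimensional fluctuations, where $\rho([0,x])\simeq\rho_0x$ with $\rho_0>0$.

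By a *solution* we mean a bath $J$ for which Eq. (5) holds with $u(\omega)>0$ for all $\omega>0$, and $G(\tau)\to0$ at long times. These conditions say that the lattice susceptibility is positive and that there is no frozen moment. We put $r=u(0^+)$. The solution is *critical* if $r=0$, that is, if $\chi(\mathbf Q,0)$ diverges.

Our result has two parts.

> **(I)** Fix $v_1>0$. There are constants $C,\omega_0>0$, depending only on $K_c$, $\rho$ and $v_1$, such that every solution with $v\ge v_1$ obeys
> $$0\le M(\omega)-M(0)-\gamma(\omega)\le C\,\omega\,\zeta(\omega),\qquad0<\omega\le\omega_0 .\tag{7}$$
> The function $\zeta$ depends only on $\rho$ and vanishes as $\omega\to0$. It is $O(1/\ln(1/\omega))$ in two dimensions and $O(\sqrt\omega)$ for a square-root edge.
>
> **(II)** If $X[K_c]<\infty$, then for every $r\ge0$ there are a coupling $v$ and a solution with that value of $r$. A critical solution arises as a limit of solutions with $r>0$. If $X[K_c]=\infty$, there is no solution for any $v$.

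We begin with general properties of the weight (1). Sampling $\sigma$ at spacing $a$ turns it into a finite Ising ferromagnet, whose correlations converge to those of (1) as $a\to0$. By the Griffiths inequalities [15], correlations increase with $L$ and with $K$. In particular, $G$ exists, $G\ge e^{-2|\tau|}$, and $X\ge1$. The Griffiths and Lebowitz inequalities [15] give, for the covariance of two pairs,

$$0\le\langle\sigma_1\sigma_2;\sigma_3\sigma_4\rangle\equiv G_{13}G_{24}+G_{14}G_{23}-U_{1234},\qquad U_{1234}\ge0.\tag{8}$$

The Aizenman–Graham inequality [16] states that, in any finite ferromagnet with pair couplings and zero field,

$$U_{1234}\le\sum_{i,j}t_{ij}\langle\sigma_1\sigma_2;\sigma_i\sigma_j\rangle G_{3j}G_{4j}+G_{12}(G_{13}G_{14}+G_{23}G_{24}).\tag{9}$$

Here $t_{ij}$ is the hyperbolic tangent of the coupling, and the sum runs over ordered pairs.

To take the continuum limit of Eq. (9), let a prime denote removal of the bond $ij$. Then $G_{12}=(G'_{12}+t_{ij}\langle\sigma_1\sigma_2\sigma_i\sigma_j\rangle')/(1+t_{ij}G'_{ij})$. Differentiating with respect to that coupling and using Eq. (8), we find

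$$\langle\sigma_1\sigma_2;\sigma_i\sigma_j\rangle=\frac{(1-t_{ij}^2)\langle\sigma_1\sigma_2;\sigma_i\sigma_j\rangle'}{(1+t_{ij}G'_{ij})^2}\le(1-t_{ij}^2)(G_{1i}G_{2j}+G_{1j}G_{2i}).\tag{10}$$

For the two neighbors of a time slice, $t_{ij}\ge e^{-2a}$, so $t_{ij}(1-t_{ij}^2)\le4a$. For any other pair this factor is at most the integral of $K$ over the two slices. The sum in Eq. (9) therefore stays finite as $a\to0$. (Related bounds for the transverse-field Ising model appear in Ref. [17].) For any kernel $k$, the function $W(\tau_1-\tau_2)=\frac12\iint k(\tau_3-\tau_4)U_{1234}\,d\tau_3d\tau_4$ then satisfies

$$0\le W\le b\,[\,G*K*G+8\,G*G+G\,],\qquad b=\int k\,(G*G)\,d\tau .\tag{11}$$

Suppose that $K$ increases at rate $k$ along a family on which $\int G^2$ is bounded. Then $G$ increases at rate $G*k*G-W$. At finite $L$ this follows by differentiation. Its integrated form passes to $L=\infty$ by dominated convergence, using Eq. (8).

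Linear interpolation between kernels $K_1\le K_2$ also gives

$$0\le\frac1{X[K_1]}-\frac1{X[K_2]}\le\|K_2-K_1\|,\qquad 0\le G[K_2]-G[K_1]\le\|K_2-K_1\|\int G[K_2]^2 .\tag{12}$$

For the first bound, note that $X_L=\sup_{\tau_1}\int_{-L}^LG_{12}\,d\tau_2$ grows at a rate at most $\|K_2-K_1\|X_L^2$, and that $X_L\uparrow X$. Comparing two arbitrary kernels with their pointwise maximum, we see that $1/X$ is continuous in $L^1$. Likewise, $K\mapsto G$ is continuous from $L^1$ to $L^1$ wherever $X<\infty$.

We next show that the self-energy has a definite sign. Call a function *causal* if

$$\varphi(\omega)=\varphi(0)+\varphi_2\,\omega^2+\int\frac{\omega^2}{\omega^2+E^2}\,\nu(dE),\qquad\varphi(0),\,\varphi_2,\,\nu\ge0 .$$

These are the complete Bernstein functions of $\omega^2$. They are closed under pointwise limits, and their reciprocals are Stieltjes functions of $\omega^2$ [18]. They are increasing and concave in $\omega^2$, so

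$$0\le\omega\varphi'(\omega)\le2[\varphi(\omega)-\varphi(0)].\tag{13}$$

For a bath with $G\to0$, define

$$S(\omega)=\frac1{\chi(\omega)}-\frac1{\chi(0)}+\hat K(\omega)-\hat K(0),\tag{14}$$

where $\chi(0)=\chi(0^+)=X$ may be infinite. We claim that *$S(\omega)-\omega^2/4$ is causal*. The proof is a projection argument of Mori's type [19].

Suppose first that $\hat K=\sum_if_i^2/(E_i^2+\omega^2)$ is a finite sum. By the Feynman–Kac formula, $G$ is the ground-state correlation function of

$$H=-\sigma^x+\tfrac12\sum_i(\Pi_i^2+E_i^2\phi_i^2)-\sigma^z\sum_if_i\phi_i ,$$

which gives Eq. (3). The spectrum is discrete. The ground state $\psi$ is unique, positive, smooth, rapidly decreasing, and even under $(\sigma^z,\phi)\to(-\sigma^z,-\phi)$.

Let $h>0$ be the excitation energy operator in the odd sector, and put

$$e_0=\sqrt{2h/\mathcal N}\,\sigma^z\psi,\qquad e_i=\sqrt{2h}\,\phi_i\psi,\qquad\mathcal N=4\langle\sigma^x\rangle\le4 .$$

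These vectors are orthonormal, because $2\langle O\psi,hO'\psi\rangle=\langle[O,[H,O']]\rangle$ for $O,O'\in\{\sigma^z,\phi_i\}$. Moreover $\chi=\mathcal N\langle e_0,(h^2+\omega^2)^{-1}e_0\rangle$. The oscillator equation of motion reads $h^2e_i=E_i^2e_i-f_i\sqrt{\mathcal N}e_0$, so $h^2$ connects $e_i$ only to itself and to $e_0$.

Let $\mathcal T>0$ be the compression of $h^2$ to the orthogonal complement of all these vectors, and let $\xi$ be the component of $h^2e_0$ in that complement. The Schur complement formula gives

$$\mathcal N\Big[\frac1{\chi(\omega)}+\hat K(\omega)\Big]=\omega^2+\langle e_0,h^2e_0\rangle-\langle\xi,(\mathcal T+\omega^2)^{-1}\xi\rangle .\tag{15}$$

Hence $1/\chi+\hat K-\omega^2/4$ is causal.

A general bath $K(\tau)=\frac12\int Ee^{-E|\tau|}\mu(dE)$ is an increasing limit of finite ones: discard $E>n$, and round the $E$ in the exponent up to a multiple of $2^{-n}$. The correlation functions increase to $G[K]$, since the monotone limits in $n$ and $L$ commute. The measures $p$ therefore converge weakly, and $\chi(\omega)$ converges for $\omega\ne0$. This proves Eq. (3) and the claim.

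Before imposing self-consistency, we derive an upper bound on $S$ for a fixed bath with $G\to0$. Write $g(\omega)=\omega|\hat K'(\omega)|$. Suppose there are a nonincreasing function $\ell\ge1$ and a constant $B\ge\max(\hat K(0),\ell(1))$ such that, for $0<\omega\le\Omega$,

$$\begin{aligned}
&\text{(a)}\ \ \ell(\omega)\le\ell(\Omega)\,[1+B\ln(\Omega/\omega)], &&\text{(b)}\ \ \chi(\omega)\le\ell(\omega),\\
&\text{(c)}\ \ g(\omega)\le B/\ell(\omega)^2, &&\text{(d)}\ \ \frac1{\chi(0)}+\hat K(0)-\hat K(\omega)\ge\frac1{B\,\ell(\omega)} .
\end{aligned}\tag{16}$$

Let $\eta(\Omega)=\sup_{E\le\Omega}\ell(E)g(E)$, which is at most $B$. We will prove that

$$S(\omega)\le C\omega^2+C\omega\int_1^\infty\eta(\omega t)\,\frac{dt}{t^2}\qquad(0<\omega\le\omega_0).\tag{17}$$

Here and in the proof, all constants depend only on $B$.

By (a), $\ell$ grows at most logarithmically at small frequency. Together with (b) and the sum rule $\int\chi\,d\omega/2\pi=1$, this gives $\int G^2\le C$.

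Introduce a mass $\Lambda$ by setting $\hat K_\Lambda(\omega)=\hat K(\Omega)$, where from now on $\Omega=\sqrt{\Lambda^2+\omega^2}$. This is again a bath. Each mode contributes $E^2e^{-E_\Lambda|\tau|}/2E_\Lambda$ to $K_\Lambda(\tau)$, with $E_\Lambda=\sqrt{E^2+\Lambda^2}$. Hence $k_\Lambda=-\partial_\Lambda K_\Lambda$ is a kernel. Its transform $\hat k_\Lambda(\omega)=\Lambda g(\Omega)/\Omega^2$ decreases with $|\omega|$, by Eq. (2). The correlation function $G_\Lambda\le G$ obeys

$$-\partial_\Lambda G_\Lambda=G_\Lambda*k_\Lambda*G_\Lambda-W_\Lambda .\tag{18}$$

It interpolates between the free spin at $\Lambda=\infty$ and $G$ at $\Lambda=0$.

By (a)–(c), the coefficient in Eq. (11) satisfies

$$b_\Lambda\le\int\frac{d\omega}{2\pi}\,\hat k_\Lambda\,\chi^2\le B\int\frac{d\omega}{2\pi}\,\frac{\Lambda}{\Omega^2}\Big[1+B\ln\frac{\Omega}{|\omega|}\Big]^2 .$$

The last integral does not depend on $\Lambda$. We also have $b_\Lambda\le\hat k_\Lambda(0)\int G^2$ and $\int_0^\infty\hat k_\Lambda(0)\,d\Lambda=\hat K(0)$. Thus

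$$b_\Lambda\le C,\qquad\int_0^\infty b_\Lambda\,d\Lambda\le C.\tag{19}$$

We first bound $X_\Lambda=X[K_\Lambda]$. Since it is not yet known to be finite, we average over frequency. Let $w$ be the triangular probability density on $[-\kappa,\kappa]$, with $\kappa\le1$. Its Fourier transform is nonnegative and integrable. Put $Y=\int w\chi_\Lambda$ and $Z=\int w\chi_\Lambda^2$. Both are finite, $Z\ge Y^2$, and comparison with the free spin gives $Y\ge4/5$.

Integrating Eqs. (18) and (11) against the transform of $w$ gives

$$-\partial_\Lambda Y\ge[\hat k_\Lambda(\kappa)-Cb_\Lambda]\,Z .$$

Since also $-\partial_\Lambda Y\ge0$, we get $\partial_\Lambda(1/Y)\ge\hat k_\Lambda(\kappa)-Cb_\Lambda$, whatever the sign of the bracket. We integrate from $0$ to $\Lambda$ and let $\kappa\to0$. This yields

$$\frac1{X_\Lambda}\ge\frac1{\chi(0)}+\hat K(0)-\hat K(\Lambda)-C\Lambda,\qquad\text{and hence}\qquad X_\Lambda\le C\ell(\Lambda).\tag{20}$$

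For small $\Lambda$, the second inequality follows from (d) and $\Lambda\ell(\Lambda)\to0$. For larger $\Lambda$ it follows because $X_\Lambda$ decreases.

Equation (18) can now be Fourier transformed. Because $W_\Lambda$ is nonnegative in time, Eq. (11) gives $\hat W_\Lambda(\omega)\le\hat W_\Lambda(0)\le Cb_\Lambda X_\Lambda^2$. Fix $\omega$, let $S_\Lambda\ge0$ be the quantity (14) for the bath $K_\Lambda$, and put $P_\Lambda=\hat K(\Lambda)-\hat K(\Omega)$. Then $X_\Lambda/\chi_\Lambda(\omega)=1+X_\Lambda(S_\Lambda+P_\Lambda)$. The first term of Eq. (18) cancels from the flow of $S_\Lambda$, leaving

$$-\partial_\Lambda S_\Lambda=\frac{\hat W_\Lambda(\omega)}{\chi_\Lambda(\omega)^2}-\frac{\hat W_\Lambda(0)}{X_\Lambda^2}\le Cb_\Lambda\big[(1+X_\Lambda S_\Lambda+X_\Lambda P_\Lambda)^2-1\big].\tag{21}$$

This is the central inequality. The initial value is $S_\infty=\omega^2/4$, by $L^1$ continuity, and $S_\Lambda\to S$ as $\Lambda\to0$, by monotone convergence.

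To estimate the source term, write $P_\Lambda=\int_\Lambda^\Omega g(E)\,dE/E$ and $\lambda=\ln(\Omega/\Lambda)$. Equation (20) and (a) give

$$X_\Lambda P_\Lambda\le C\lambda(1+\lambda)\,\eta(\Omega).\tag{22}$$

As long as $S_\Lambda\le1$, the right side of Eq. (21) is at most $Cb_\Lambda X_\Lambda^2S_\Lambda+CX_\Lambda P_\Lambda(1+X_\Lambda P_\Lambda)$. By Eqs. (19) and (20), $\int_0^\infty b_\Lambda X_\Lambda^2\,d\Lambda\le C$, since $\ell^2$ is integrable at the origin. Gronwall's inequality therefore bounds $S_\Lambda$ by

$$C\omega^2+C\int_0^\infty\lambda(1+\lambda)^3\,\eta(\Omega)\,d\Lambda .\tag{23}$$

The range $\Lambda\le\omega$ contributes at most $C\omega\,\eta(2\omega)$. For $\Lambda\ge\omega$ we have $\lambda\le\omega^2/2\Lambda^2$, so that range contributes at most $C\omega^2\int_\omega^\infty\eta(2\Lambda)\Lambda^{-2}d\Lambda$. Since $\eta$ is nondecreasing, both are bounded by the right side of Eq. (17). That side is at most $C\omega$, so for small $\omega$ the value $S_\Lambda=1$ is never reached. This proves Eq. (17).

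We now turn to the self-consistent problem and prove (I). Constants may now depend on $K_c$, $\rho$ and $v_1$. For any solution, Eqs. (5) and (14) give

$$M(\omega)-M(0)=v[u(\omega)-r]=\gamma(\omega)+S(\omega).\tag{24}$$

Thus $u$ is causal, and the lower bound in Eq. (7) holds.

We need three properties of $F$:

$$u|F'(u)|\le A,\qquad\frac1{1+u}\le F(u)<\frac1u,\qquad R(u)\equiv1+u-\frac1{F(u)}=\int\frac{\tilde\rho(dx)}{u+x}.\tag{25}$$

The first follows from Eq. (6) by partial integration. The lower bound on $F$ is Jensen's inequality. The last formula is the first step of the continued fraction for $F$, with $\tilde\rho$ a positive measure on $[0,\infty)$. It follows that $0\le R\le1$, and that $R$ and $1+|R'|=|F'|/F^2$ are decreasing. Equation (5) says that $\hat J=vR(u)$.

Since $u\ge\omega^2/4v$, the sum rule bounds the coupling:

$$1=\int\frac{d\omega}{2\pi}\,\frac{F(u)}v\le v^{-1/2}\int x^{-1/2}\rho(dx).\tag{26}$$

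The last integral is finite by Eq. (6). So $v_1\le v\le C$ and $\hat K(0)\le C$.

We verify the conditions (16) with $\ell=1+\chi$. Condition (b) is immediate, and $\ell(1)\le2$ by Eq. (3).

For (a), Eq. (13) gives $\omega u'\le2u$. Hence $\omega|\chi'|\le2A/v$, and (a) follows by integration.

For (c), the ohmic bath contributes at most $2\gamma(\omega)\le C\min(\omega,1)$ to $g$, which is below $C/\ell^2$. The self-consistent bath contributes

$$v|R'|\,\omega u'\le\frac{2vu|F'|}{F^2}\le\frac{2A}{v\chi^2}.$$

This contribution is also at most $2\hat J(0)\le2v$, so (c) holds.

For (d), the left side is at least $M(0)-\hat J(\omega)\ge v[1-R(u)]$. When $u\le1$, this equals $[1-uF(u)]/\chi\ge[1-F(1)]/\chi$. When $u\ge1$, it is at least $v[1-R(1)]>0$.

All four conditions thus hold with one constant $B$ for all solutions, including critical ones. Equation (17) gives $S\le C\omega$. By Eq. (24), $c\omega\le u-r\le C\omega$ for $\omega\le\omega_0$, where we may take $c,\omega_0\le1$. This already excludes a fractional exponent.

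To fix the coefficient we use Eq. (17) a second time. Define

$$\theta(u)=\sup_{0<s\le u}\frac{s|F'(s)|}{F(s)}\le1,\qquad\zeta(\omega)=\int_1^\infty\theta(\omega t)\,\frac{dt}{t^2}.\tag{27}$$

Equation (13) now gives $\omega u'\le C\omega$ for $\omega\le\omega_0$, so that

$$\ell g\le C\omega\,[1+F(u)]\,[1+|R'(u)|].$$

Both brackets decrease with $u$, so we may replace $u$ by $c\omega$. Using $F(c\omega)\ge1/2$, we obtain $\eta(\omega)\le C\theta(\omega)$. This extends to $\omega>\omega_0$ because $\eta\le B$. Also $\zeta(\omega)\ge\theta(\omega)\ge\omega F(\omega)\ge\omega/2$ for $\omega\le1$, so the $\omega^2$ term in Eq. (17) can be absorbed. This proves Eq. (7).

It remains to estimate $\zeta$. If $F(0)=\infty$, then $\theta\le A/F\to0$. If $F(0)<\infty$, then $s|F'(s)|\to0$ by dominated convergence. In both cases $\zeta\to0$. In two dimensions $F\simeq\rho_0\ln(1/u)$, and splitting the integral in Eq. (27) at $t=\omega^{-1/2}$ gives the stated logarithmic rate. For a square-root edge $|F'|\le Cu^{-1/2}$, which gives $\zeta=O(\sqrt\omega)$. The proof of (I) is complete.

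For (II), write $X_c=X[K_c]$, and suppose first that a solution exists. The massive version of $K_c$ lies below $K_\Lambda$ and differs from $K_c$ by $\gamma(\Lambda)$ in norm. Equations (12) and (20) then give $1/X_c\ge1/X_\Lambda-\gamma(\Lambda)>0$ for small $\Lambda$. So $X_c<\infty$ is necessary.

Conversely, let $X_c<\infty$ and fix $r>0$. We treat $v$ as an unknown, which keeps every trial impurity away from its localization transition. Put $v_-=1/[(1+r)X_c]$ and $v_+=F(r)/X_c$. Let $\mathcal C$ be the set of causal functions with

$$\frac{\omega^2}{4v_+}\le u(\omega)-r\le D(\omega+\omega^2),\tag{28}$$

where $D$ is chosen below. This set is convex. By Eq. (13) and the Arzelà–Ascoli theorem, it is compact under locally uniform convergence on $[0,\infty)$.

For $u\in\mathcal C$, the function $R(u(\omega))$ is a bounded Stieltjes function of $\omega^2$ that vanishes at infinity. It is therefore the transform of a bath $j_u$, with $\|j_u\|=R(r)$. The map $u\mapsto j_u$ is continuous into $L^1$. Indeed, convergence of the transforms, including at $\omega=0$, implies weak convergence of the measures in Eq. (2). The kernels then converge for $\tau\ne0$, and Scheffé's lemma applies.

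Determine $v$ from

$$\frac1{X[K_c+vj_u]}=\frac v{F(r)}.\tag{29}$$

By Eq. (12), the left side is jointly continuous, is nonincreasing in $v$, and lies between $1/X_c-vR(r)$ and $1/X_c$. There is thus a unique root. It lies in $[v_-,v_+]$ and is continuous in $u$. With $S$ computed for the bath $K_c+vj_u$, define

$$\Phi(u)=r+(\gamma+S)/v .$$

This map is continuous by the $L^1$ continuity of $G$. Its values are causal and satisfy the lower bound in Eq. (28).

The trial bath satisfies the conditions (16) with the constant function $\ell=F(r)/v$, and with $B$ independent of $u$ and $D$. So $S\le C\omega$ at small frequency, and concavity in $\omega^2$ gives $S\le C(\omega+\omega^2)$ everywhere. For $D$ large enough, $\Phi$ therefore maps $\mathcal C$ into itself, and Schauder's theorem supplies a fixed point. There, Eq. (29) gives $M(0)=v/F(r)+vR(r)=v(1+r)$. Hence $M=M(0)+\gamma+S=v(1+u)$, and $1/\chi=M-vR(u)=v/F(u)$. This is Eq. (5).

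Finally, take such solutions with $r_n\to0$. Their couplings are at least $1/(2X_c)$ for large $n$, and are bounded by Eq. (26). By (I) and concavity, $\omega^2/4v_n\le u_n-r_n\le C(\omega+\omega^2)$. Along a subsequence, $v_n\to v$ and $u_n\to u$, with $u(0)=0$ and $u(\omega)>0$ for $\omega>0$. As before, the baths $K_n$ converge in $L^1$ to $K=K_c+vj_u$.

We must exclude a jump of the correlation function in this limit. At finite $L$ the correlations are continuous in $K$, so $G[K]\le\liminf G[K_n]$. On the other hand, $\int G[K_n]^2\le C$. Applying Eq. (12) to $\min(K,K_n)\le K_n$ gives

$$G[K_n]\le G[K]+C\|K_n-K\| .$$

So $G[K_n]\to G[K]$. The limit is square integrable, hence decays, and Eq. (5) passes to the limit. This is a critical solution, and (II) is proved.

These results determine the low-energy dynamics. Uniformly in $\mathbf q$ and up to the critical point,

$$\chi(\mathbf q,\omega)^{-1}=v(r+x_{\mathbf q})+\frac{\pi\epsilon}2\,|\omega|\,[1+o(1)].\tag{30}$$

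The crossover scale is $E^*=vr/\gamma_0$. It vanishes linearly with $\chi(\mathbf Q,0)^{-1}$, and not as its $1/\alpha$ power with $\alpha<1$.

The long-time behavior follows as well. Concavity in $\omega^2$ allows us to differentiate Eq. (30), so $-\omega\chi'(\omega)\simeq\gamma_0\omega|F'(u)|/v^2$. Suppose this behaves as $a_s\omega^s$ with $0\le s\le1$. We apply Karamata's theorems [20] to $-\chi'/\omega=\int4E\,p(dE)/(E^2+\omega^2)^2$ and then to $-G'(\tau)$. Integrating the result gives

$$G(\tau)\simeq\frac{a_s\,\Gamma(1+s)}{2\,\Gamma(1+s/2)\,\Gamma(1-s/2)}\,\tau^{-1-s}.$$

The three cases of interest are

$$G(\tau)\simeq\begin{cases}\dfrac{\epsilon\,|F'(r)|}{2v^2\tau^2}, & r>0,\\[2ex]\sqrt{\epsilon/2}\;(v\tau)^{-3/2}, & r=0,\ \text{Bethe lattice},\\[1ex]\dfrac{\rho_0}{2v\tau}, & r=0,\ \text{two dimensions}.\end{cases}\tag{31}$$

On the Bethe lattice, $F=2[1+u-\sqrt{u(2+u)}]$ and $\hat J=v^2\chi/4$, which is the equation of Ref. [3]. Every solution is either a Fermi liquid or has the $\tau^{-3/2}$ decay anticipated in Ref. [5]. No solution has a continuously varying exponent. The fixed line proposed in Ref. [3] has vanishing fugacity and a frozen moment, so it lies outside our class of solutions. This is consistent with the remark there that it cannot describe the ground state.

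In two dimensions the critical solution does have a logarithmically divergent local susceptibility, as proposed in Ref. [6]. For the flat density used in Refs. [7,8], $F=\frac12\ln(1+2/u)$, and

$$\chi(\omega)=\frac1{2v}\ln\frac{\omega_*}{|\omega|}+o(1),\qquad\omega_*=\frac{2v}{\gamma_0}.\tag{32}$$

Those works extract $\alpha$ by fitting the coefficient of the logarithm to $\alpha/2v$. Equations (30) and (32) give $\alpha=1$ by either definition. The amplitude pinning found at large $N$ thus holds for Ising spins as well.

A finite fitting window is a plausible source of the smaller numerical values, although we have not proved this. Purely linear damping gives $2v\chi=\ln(1+\omega_*/\omega)$, whose logarithmic slope is $(1+\omega/\omega_*)^{-1}$. The published parameters of Ref. [7] give $\omega_*\approx0.76\,T_K^0$, where $T_K^0$ is the bare Kondo scale. The slope then equals $0.72$ at $\omega\approx0.3\,T_K^0$, close to the fourth Matsubara frequency at the lowest temperature studied there.

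Our proofs concern the kink gas at zero temperature and zero symmetry-breaking field. They apply to a fermionic impurity model, such as that of Ref. [9], to the extent that its kink-gas representation does. They do not cover SU(2)-symmetric couplings, for which the inequalities used here are not available. We have not shown that solutions are unique, or that the critical solution is not preempted by a first-order transition [21]. Neither point affects the exponent, since (I) applies to every solution. The remainder in Eq. (7) is probably not optimal, as the $1/N$ expansion suggests $\omega^2\ln(1/\omega)$ [10]. An asymptotically fractional damping exponent therefore requires ingredients beyond the self-consistent Ising kink gas.

---

[1] J. A. Hertz, Phys. Rev. B **14**, 1165 (1976); A. J. Millis, *ibid.* **48**, 7183 (1993).

[2] A. Schröder *et al.*, Nature **407**, 351 (2000).

[3] Q. Si and J. L. Smith, Phys. Rev. Lett. **77**, 3391 (1996).

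[4] H. Kajueter, Ph.D. thesis, Rutgers University (1996); J. L. Smith and Q. Si, Phys. Rev. B **61**, 5184 (2000); R. Chitra and G. Kotliar, Phys. Rev. Lett. **84**, 3678 (2000).

[5] S. Sachdev, N. Read, and R. Oppermann, Phys. Rev. B **52**, 10286 (1995); A. M. Sengupta and A. Georges, *ibid.* **52**, 10295 (1995); D. R. Grempel and M. J. Rozenberg, *ibid.* **60**, 4702 (1999).

[6] Q. Si, S. Rabello, K. Ingersent, and J. L. Smith, Nature **413**, 804 (2001); Phys. Rev. B **68**, 115103 (2003).

[7] D. R. Grempel and Q. Si, Phys. Rev. Lett. **91**, 026401 (2003); see in particular note 23 there.

[8] J.-X. Zhu, S. Kirchner, R. Bulla, and Q. Si, Phys. Rev. Lett. **99**, 227204 (2007).

[9] M. T. Glossop and K. Ingersent, Phys. Rev. Lett. **99**, 227203 (2007).

[10] S. Pankov, S. Florens, A. Georges, G. Kotliar, and S. Sachdev, Phys. Rev. B **69**, 054426 (2004).

[11] H. Hu, L. Chen, and Q. Si, arXiv:2210.14197.

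[12] H. Shiba, Prog. Theor. Phys. **54**, 967 (1975); M. Sassetti and U. Weiss, Phys. Rev. Lett. **65**, 2262 (1990). The connection with decay in long-range Ising models is due to C. M. Newman and H. Spohn (unpublished).

[13] H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985); H. Spohn, Commun. Math. Phys. **123**, 277 (1989).

[14] T. Hutchcroft, arXiv:2508.18807.

[15] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968); J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[16] M. Aizenman and R. Graham, Nucl. Phys. B **225**, 261 (1983).

[17] J. E. Björnberg, Commun. Math. Phys. **323**, 329 (2013); Y. Kamijima and A. Sakai, arXiv:2501.06592.

[18] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, Berlin, 2012), Chaps. 6 and 7.

[19] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

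[20] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Sec. 1.7.

[21] P. Sun and G. Kotliar, Phys. Rev. Lett. **91**, 037209 (2003); J.-X. Zhu, D. R. Grempel, and Q. Si, *ibid.* **91**, 156404 (2003).
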